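\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tq}{\widetilde{Q}}
\newcommand{\tr}{\widetilde{R}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

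\begin{document}

\title[Hovey triples and hearts]{How to recognize a Hovey triple from the hearts of two cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(\cQ,\tR)$ and $(\tQ,\cR)$ be complete cotorsion pairs with $\tR\subseteq\cR$ in an abelian category, or in any exact or extriangulated category. We show that they are the two cotorsion pairs of a Hovey triple if and only if they have the same heart. The pairs need not be hereditary, and the category need not be weakly idempotent complete. Gillespie's theorem on hereditary pairs is the case of a trivial heart. We also construct Hovey triples from pairs that are not nested, and we determine when two nested pairs in an arbitrary exact category define a weak model structure and when they define a Quillen model structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\cA$ be an abelian category. By Hovey's theorem~\cite{hovey}, an abelian model structure on $\cA$ amounts to a \emph{Hovey triple} $(\cQ,\cW,\cR)$. This means that $(\cQ,\tR)=(\cQ,\cW\cap\cR)$ and $(\tQ,\cR)=(\cQ\cap\cW,\cR)$ are complete cotorsion pairs and that $\cW$ is \emph{thick}: it is closed under retracts and has the two out of three property for short exact sequences. The correspondence extends to weakly idempotent complete exact categories~\cite{gillespie-exact} and extriangulated categories~\cite{NP}. Call $\cX\cap\cY$ the \emph{core} of a cotorsion pair $(\cX,\cY)$. The two pairs of a Hovey triple always satisfy the following conditions.
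\begin{enumerate}
\item They are \emph{nested}: $\tR\subseteq\cR$, or equivalently $\tQ\subseteq\cQ$.
\item They have the same core: $\cQ\cap\tR=\tQ\cap\cR$.
\end{enumerate}
Gillespie~\cite{gillespie-triple} proved that (1) and (2) are also sufficient when both pairs are \emph{hereditary}, that is, when their left classes are closed under kernels of admissible epimorphisms and their right classes under cokernels of admissible monomorphisms. The hereditary hypothesis cannot simply be deleted, even for one of the two pairs (Example~\ref{ex-complexes}). It is not necessary either: interesting non-hereditary Hovey triples have recently been found by Gillespie~\cite{gillespie-fp} and by Zhang and Zhang~\cite{ZZ}. The purpose of this note is to identify the condition that should take its place.

Let $(\cX,\cY)$ be a cotorsion pair with core $\omega$. Set
\begin{align*}
\cA^+&=\{\,M \mid \text{there is a short exact sequence } Y\mono I\epi M,\ Y\in\cY,\ I\in\omega\,\},\\
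\cA^-&=\{\,M \mid \text{there is a short exact sequence } M\mono I\epi X,\ I\in\omega,\ X\in\cX\,\}.
\end{align*}
We call the class of objects $\cH=\cA^+\cap\cA^-$ the \emph{heart} of the pair. The construction is due to Nakaoka~\cite{nakaoka-heart}, Liu~\cite{liu}, and Liu and Nakaoka~\cite{LN}, who reserve the name for the quotient $\cH/\omega$ and prove that it is abelian when the pair is complete. For us, ``the same heart'' always means the same class of objects of $\cA$.

\begin{theorem}\label{them-main}
Let $(\cQ,\tR)$ and $(\tQ,\cR)$ be nested complete cotorsion pairs in an abelian, exact or extriangulated category $\cA$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a class $\cW$ for which $(\cQ,\cW,\cR)$ is a Hovey triple.
\item[(b)] The two cotorsion pairs have the same heart.
\item[(c)] The following two classes are equal:
\begin{align*}
\cW^+&=\{\,X \mid \text{there is an exact } \tr\mono\tq\epi X \text{ with } \tr\in\tR,\ \tq\in\tQ\,\},\\
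\cW^-&=\{\,X \mid \text{there is an exact } X\mono\tr\epi\tq \text{ with } \tr\in\tR,\ \tq\in\tQ\,\}.
\end{align*}
\end{enumerate}
When these hold, $\cW$ is unique and equals $\cW^+=\cW^-$.
\end{theorem}

A complete cotorsion pair is hereditary exactly when its heart equals its core (Lemma~\ref{lemma-heart}). So for hereditary pairs (b) is just (2), and we recover Gillespie's theorem. In general the single condition (b) replaces both (2) and the two hereditary hypotheses.

The new part of Theorem~\ref{them-main} is the criterion (b). The classes $\cW^\pm$ are those of~\cite{gillespie-triple}. Nakaoka~\cite{nakaoka-mutation} and Nakaoka and Palu~\cite[Section~5]{NP} took (c) as the definition of a \emph{Hovey twin cotorsion pair}, and the equivalence of (a) and (c) is theirs for triangulated and for weakly idempotent complete extriangulated categories. Condition (c) mixes classes from both pairs, whereas (b) compares an invariant that each pair has by itself. For instance, (b) shows at once that forming a Hovey triple is a transitive relation on cotorsion pairs (Corollary~\ref{cor-three}). Gillespie's theorem, which grew out of Becker's localization construction~\cite{becker}, has also been extended to weakly idempotent complete extriangulated categories by Zhou~\cite{zhou} and to weak factorization systems by Di, Li and Liang~\cite{DLL}. Both extensions keep a hereditary hypothesis or an analogue of it. Finally, (b) should not be confused with the \emph{heart-equivalence} considered in~\cite{nakaoka-mutation,LN}, which compares the cohomological functors to the two hearts.

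Since the heart belongs to a single pair, it also lets us dispense with (1). The \emph{join} and the \emph{meet} of a nonempty family of cotorsion pairs $(\cX_s,\cY_s)$ are the cotorsion pairs
\[
(\cX_\vee,\cY_\vee)=\Bigl({}^\perp\bigl(\textstyle\bigcap_s\cY_s\bigr),\ \bigcap_s\cY_s\Bigr),
\qquad
(\cX_\wedge,\cY_\wedge)=\Bigl(\textstyle\bigcap_s\cX_s,\ \bigl(\bigcap_s\cX_s\bigr)^\perp\Bigr).
\]

\begin{theorem}\label{them-join}
Let $\cA$ be as above, and let $(\cX_s,\cY_s)$ be a nonempty family of complete cotorsion pairs, all with core $\omega$ and heart $\cH$. Then the join and the meet also have core $\omega$ and heart $\cH$. Consequently there are Hovey triples
\[
(\cX_\vee,\cW_s,\cY_s),\qquad (\cX_s,\cW'_s,\cY_\wedge),\qquad (\cX_\vee,\cW,\cY_\wedge)
\]
provided, respectively, that the join, the meet, or both are complete.
\end{theorem}

Joins of injective cotorsion pairs were studied in~\cite{gillespie-recollements}. In a module category the completeness requirement is automatic for pairs generated by sets. We deduce that the core and the heart together classify such pairs up to chains of abelian model structures (Corollary~\ref{cor-modules}).

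Two questions remain. What do (1) and (2) give by themselves? And when does a Hovey triple give a model structure, if $\cA$ is not weakly idempotent complete? The last theorem answers both for exact categories. Recall that an additive category is \emph{weakly idempotent complete} if each split monomorphism in it has a cokernel. As in~\cite{gillespie-exact}, a Quillen model structure carries no requirement that limits or colimits exist.

\begin{theorem}\label{them-model}
Let $(\cQ,\tR)$ and $(\tQ,\cR)$ be nested complete cotorsion pairs in any exact category $\cA$. Take as cofibrations the admissible monomorphisms with cokernel in $\cQ$, and as fibrations the admissible epimorphisms with kernel in $\cR$.
\begin{enumerate}
\item[(a)] These make $\cA$ a weak model category in the sense of Henry~\cite{henry} if and only if the two pairs have the same core.
\item[(b)] They are the cofibrations and fibrations of a Quillen model structure if and only if the two pairs have the same heart and the additive categories $\cQ$ and $\cR$ are weakly idempotent complete.
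\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}\label{sec-proof}

We use the language of exact categories throughout. In an extriangulated category, read ``conflation'' for ``short exact sequence'' and $\mathbb{E}$ for $\Ext=\Ext^1_{\cA}$. Each short exact sequence $A\mono B\epi C$ has a class $\delta\in\Ext(C,A)$, and it splits when $\delta=0$. Direct sums of short exact sequences are exact. Beyond this we need three standard facts and their duals; see~\cite[Definition~2.12 and Propositions~3.3, 3.11, 3.15]{NP}.

\begin{enumerate}
\item[(E0)] For each object $T$ the sequence
\[
\Hom(B,T)\to\Hom(A,T)\xrightarrow{f\mapsto f_*\delta}\Ext(C,T)\to\Ext(B,T)\to\Ext(A,T)
\]
is exact.
\item[(E1)] Given the top row and the middle column of the diagram below, or given its middle row and right column, we can complete it so that all four sequences are exact.
\[
\begin{tikzcd}
A \arrow[tail]{r} \arrow[equal]{d} & B \arrow[two heads]{r}{g} \arrow[tail]{d} & D \arrow[tail]{d}{d}\\
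A \arrow[tail]{r} & C \arrow[two heads]{r} \arrow[two heads]{d} & E \arrow[two heads]{d}\\
& F \arrow[equal]{r} & F
\end{tikzcd}
\]
The class of the top row is $d^*$ of the class of the middle row. The class of the right column is $g_*$ of the class of the middle column.
\item[(E2)] Two sequences $A\overset{a_i}{\mono}B_i\epi C_i$ with classes $\delta_i$, for $i=1,2$, have a \emph{pushout}. This is an object $N$ with exact sequences $B_1\mono N\epi C_2$ and $B_2\mono N\epi C_1$, whose classes are $(a_1)_*\delta_2$ and $(a_2)_*\delta_1$. Dually, two sequences with the same last term have a \emph{pullback}.
\end{enumerate}

In a cotorsion pair $(\cX,\cY)$ each class is the $\Ext$-orthogonal of the other, so both are closed under extensions and retracts. The pair is complete if every $M$ fits into exact sequences $Y\mono X\epi M$ and $M\mono Y'\epi X'$ with $X,X'\in\cX$ and $Y,Y'\in\cY$.

The first lemma collects what we need about a single heart. Part (iii) is the reflection construction of~\cite{nakaoka-heart,liu,LN}, and part (iv) goes back to Nakaoka's observation that co-$t$-structures are the cotorsion pairs with zero heart.

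\begin{lemma}\label{lemma-heart}
Let $(\cX,\cY)$ be a complete cotorsion pair with core $\omega$ and heart $\cH$. The following statements and their duals hold.
\begin{enumerate}
\item[(i)] If $M\mono X\epi X'$ is exact with $X,X'\in\cX$, then $M\in\cA^-$. In particular $\cX\subseteq\cA^-$. Also $\cH\cap\cX=\omega$.
\item[(ii)] Every map from an object of $\cA^-$ to an object of $\cY$ factors through $\omega$. Hence if $Y\in\cY$ is a retract of $N\oplus X$ with $X\in\cX$, then $Y$ is a retract of $N\oplus I$ for some $I\in\omega$.
\item[(iii)] Let $M\in\cA^-$, and let $\delta$ be the class of a sequence $Y\mono X\epi M$ with $X\in\cX$ and $Y\in\cY$. Then $\delta=d^*\delta'$ for some $H\in\cH$, $d\colon M\to H$ and $\delta'\in\Ext(H,Y)$.
\item[(iv)] The pair is hereditary if and only if $\cH=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $X\mono I\epi X''$ with $I\in\cY$ and $X''\in\cX$. Then $I\in\omega$, because $\cX$ is closed under extensions. By (E1) we get $M\mono I\epi E$, where $E$ is an extension of $X''$ by $X'$. So $M\in\cA^-$. Clearly $\omega\subseteq\cH\cap\cX$. If $M\in\cH\cap\cX$, a sequence $Y\mono I\epi M$ witnessing $M\in\cA^+$ splits, so $M\in\omega$.

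(ii) Given $M\mono I\epi X$ with $X\in\cX$, every map from $M$ to an object of $\cY$ extends to $I$ by (E0). For the second statement, apply this to the component $X\to Y$ of the retraction.

(iii) Choose $X\mono I\epi X_1$ with $I\in\omega$ and $X_1\in\cX$. By (E1) there are exact sequences
\[
Y\mono I\epi H \qquad\text{and}\qquad M\overset{d}{\mono}H\epi X_1,
\]
and $\delta=d^*\delta'$, where $\delta'$ is the class of the first. The first sequence shows $H\in\cA^+$. Take the pushout of the second with a sequence $M\mono I'\epi X_2$ witnessing $M\in\cA^-$. We obtain $I'\mono N\epi X_1$ and $H\mono N\epi X_2$. Thus $N\in\cX$, and $H\in\cA^-$ by (i).

(iv) If the pair is hereditary then $\cA^-\subseteq\cX$, so $\cH=\omega$ by (i). Conversely, if $\cH=\omega$ then the class $\delta'$ in (iii) is zero. The sequence there splits, which gives $\cA^-\subseteq\cX$. By (i) and its dual the pair is hereditary.
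\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-main}]
The symbols $Q$, $R$, $\tq$, $\tr$, with or without primes, will denote objects of $\cQ$, $\cR$, $\tQ$, $\tR$. Passing to the opposite category exchanges the two cotorsion pairs, and it exchanges $\cW^+$ with $\cW^-$.

We begin with some observations that use only nestedness. Both $\cW^+$ and $\cW^-$ are closed under finite direct sums. A sequence $\tr\mono\tq\epi Q$ always splits, and $\tQ\subseteq\cW^+$. Together with the dual statements this gives
\begin{equation}\label{eq-intersections}
\cQ\cap\cW^+=\tQ \qquad\text{and}\qquad \cW^-\cap\cR=\tR. \tag{$*$}
\end{equation}

\medskip
\noindent\underline{Claim 1}. If $\tr\mono X\epi Y$ is exact and $X\in\cW^+$, then $Y\in\cW^+$. Dually, if $Y\mono X\epi\tq$ is exact and $X\in\cW^-$, then $Y\in\cW^-$.

Choose $\tr'\mono\tq'\epi X$. By (E1) there are sequences $\tr'\mono B\epi\tr$ and $B\mono\tq'\epi Y$. The first shows $B\in\tR$, and then the second shows $Y\in\cW^+$.

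\medskip
\noindent((a) implies (c), and $\cW$ is unique.) Thickness gives $\cW^+\subseteq\cW$. For $X\in\cW$, choose $\tr\mono Q\epi X$. Then $Q\in\cQ\cap\cW=\tQ$, so $X\in\cW^+$. Hence $\cW=\cW^+$, and dually $\cW=\cW^-$.

\medskip
\noindent((c) implies (b).) By \eqref{eq-intersections}, both cores are equal to $\omega=\cQ\cap\cW^+\cap\cR$. Let $X$ be in the heart of $(\cQ,\tR)$, with sequences
\[
\tr\mono I\epi X \qquad\text{and}\qquad X\mono I'\epi Q, \qquad I,I'\in\omega.
\]
The first shows $X\in\cW^+=\cW^-$, so there is also a sequence $X\mono\tr'\epi\tq$. Its pushout with the second gives $I'\mono N\epi\tq$ and $\tr'\mono N\epi Q$. So $N\in\tQ$, and $Q$ is a retract of $N$ because the last sequence splits. Thus $Q\in\tQ$. Since $\tr\in\cR$, the two displayed sequences now put $X$ in the heart of $(\tQ,\cR)$. The opposite inclusion is dual.

\medskip
\noindent((b) implies (a).) Let $\cH$ be the common heart. By Lemma~\ref{lemma-heart}(i) and its dual,
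\[
\tQ\cap\cR=\cH\cap\tQ\subseteq\cH\cap\cQ=\cQ\cap\tR=\cH\cap\tR\subseteq\cH\cap\cR=\tQ\cap\cR.
\]
So the pairs have a common core $\omega$, which lies in both $\tQ$ and $\tR$. Viewing $\cH$ as the heart of $(\cQ,\tR)$, we see that $\cH\subseteq\cW^+$.

The next claim refines the argument used for retracts in~\cite{gillespie-triple}.

\medskip
\noindent\underline{Claim 2}. Let $R\overset{k}{\mono}\tq\epi X$ be exact with class $\delta$. Suppose $\delta=d^*\delta'$, where $W\in\cW^+$, $d\colon X\to W$ and $\delta'\in\Ext(W,R)$. Then $R\in\tR$, and so $X\in\cW^+$.

Choose $\tr\mono\tq'\epi W$, with class $\gamma$. Since $\Ext(\tq',R)=0$, (E0) gives a map $g\colon\tr\to R$ with $\delta'=g_*\gamma$. Since $\Ext(\tq,\tr)=0$, it also gives a map $f\colon R\to\tr$ with $d^*\gamma=f_*\delta$. Therefore
\[
\delta=d^*g_*\gamma=g_*d^*\gamma=(gf)_*\delta .
\]
By (E0) once more, $1_R-gf$ factors through $k$. So $R$ is a retract of $\tr\oplus\tq$. Lemma~\ref{lemma-heart}(ii), applied to $(\tQ,\cR)$, makes $R$ a retract of $\tr\oplus I$ with $I\in\omega$. Hence $R\in\tR$.

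\medskip
\noindent\underline{Claim 3}. $\cW^-=\cW^+$.

Let $X\mono\tr\epi\tq$ be exact. By the dual of Lemma~\ref{lemma-heart}(i) there is a sequence $\tr'\mono I\epi\tr$ with $I\in\omega$. Then (E1) gives the following diagram.
\[
\begin{tikzcd}
\tr' \arrow[tail]{r} \arrow[equal]{d} & P \arrow[two heads]{r} \arrow[tail]{d} & X \arrow[tail]{d}\\
\tr' \arrow[tail]{r} & I \arrow[two heads]{r} \arrow[two heads]{d} & \tr \arrow[two heads]{d}\\
& \tq \arrow[equal]{r} & \tq
\end{tikzcd}
\]
At this point a hereditary hypothesis would give $P\in\tQ$. In general the middle column says that $P$ lies in the class $\cA^-$ of the pair $(\tQ,\cR)$. Choose a sequence $R\mono\tq'\epi P$. By Lemma~\ref{lemma-heart}(iii), its class is pulled back along a map from $P$ to an object of $\cH\subseteq\cW^+$. Claim~2 gives $P\in\cW^+$, and Claim~1 applied to the top row gives $X\in\cW^+$. The reverse inclusion is dual.

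\medskip
Write $\cW=\cW^+=\cW^-$. In view of \eqref{eq-intersections}, it remains only to check thickness.

\medskip
\noindent\underline{Claim 4}. $\cW$ is thick.

Suppose $X\xrightarrow{i}W\xrightarrow{p}X$ is the identity, with $W\in\cW$. Choose $R\mono\tq\epi X$, with class $\delta$. Then $\delta=i^*(p^*\delta)$, so $X\in\cW$ by Claim~2.

Now let $X\mono Y\epi Z$ be exact with $X\in\cW$. Its pushout with a sequence $X\mono\tr\epi\tq$ gives
\[
Y\mono M\epi\tq \qquad\text{and}\qquad \tr\mono M\epi Z.
\]
Assume first that $Z\in\cW$, and choose $\tr'\mono\tq'\epi Z$. The pullback of the two sequences ending in $Z$ gives $\tr\mono N\epi\tq'$ and $\tr'\mono N\epi M$. The first of these splits, so $N\cong\tr\oplus\tq'\in\cW$. The two halves of Claim~1 give $M\in\cW$ and then $Y\in\cW$. Thus $\cW$ is closed under extensions.

Assume instead that $Y\in\cW$. Then $M\in\cW$ by closure under extensions, and $Z\in\cW$ by Claim~1. The remaining case of the two out of three property is dual.
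\end{proof}

\begin{corollary}\label{cor-three}
Let $(\cX_i,\cY_i)$, for $i=0,1,2$, be complete cotorsion pairs with $\cX_0\subseteq\cX_1\subseteq\cX_2$. If two of the three ways of choosing two of them yield a Hovey triple, then so does the third.
\end{corollary}

\begin{proof}
Either assumption makes all three hearts equal.
\end{proof}

For example, any two Hovey triples $(\cQ,\cW_1,\cR_1)$ and $(\cQ,\cW_2,\cR_2)$ with $\cR_2\subseteq\cR_1$ give a Hovey triple $(\cQ\cap\cW_2,\cW,\cR_1)$. When all objects are cofibrant this is Becker's right localization~\cite{becker}, and for hereditary triples it follows from~\cite{gillespie-triple}. Here no such restriction is needed.

\section{Proof of the theorem on joins and meets}\label{sec-join}

\begin{proof}[Proof of Theorem~\ref{them-join}]
We show that the join has core $\omega$ and heart $\cH$. The statement about the meet is dual, and the Hovey triples then come from Theorem~\ref{them-main}. Write $\cA_s^\pm$ and $\cA_\vee^\pm$ for the classes attached to $(\cX_s,\cY_s)$ and to the join.

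\medskip
\noindent(The core.) Suppose $M\in\bigcap_s\cA_s^+$, and for each $s$ choose $Y_s\mono I_s\epi M$ with $Y_s\in\cY_s$ and $I_s\in\omega$. For indices $s$ and $t$, the pullback gives $Y_s\mono N\epi I_t$ and $Y_t\mono N\epi I_s$. Both split, so $Y_s$ is a retract of $Y_t\oplus I_s\in\cY_t$. As $t$ is arbitrary, $Y_s\in\cY_\vee$.

This applies to any $M\in\cX_\vee\cap\cY_\vee$, because $\cY_\vee\subseteq\cY_s\subseteq\cA_s^+$. For such an $M$ the sequence $Y_s\mono I_s\epi M$ splits, so $M\in\omega$. The inclusion $\omega\subseteq\cX_\vee\cap\cY_\vee$ is clear. Hence the join has core $\omega$, and we have also shown that $\cA_\vee^+=\bigcap_s\cA_s^+$. Since $\cA_s^-\subseteq\cA_\vee^-$, the heart of the join contains $\cH$.

\medskip
\noindent(The heart.) Let $M\in\cA_\vee^+\cap\cA_\vee^-$. For each $s$ choose a sequence
\[
M\overset{m_s}{\mono}Y_s\epi X_s,\qquad Y_s\in\cY_s,\quad X_s\in\cX_s,
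\]
with class $\eta_s$. Since $M\in\cA_s^+$, the dual of Lemma~\ref{lemma-heart}(iii) gives $H_s\in\cH$, $g_s\colon H_s\to M$ and $\eta_s'\in\Ext(X_s,H_s)$ with $\eta_s=(g_s)_*\eta_s'$.

Let $t$ be any index. The hearts agree, so $H_s\in\cA_t^-$. By Lemma~\ref{lemma-heart}(ii), the map $m_tg_s\colon H_s\to Y_t$ factors through $\omega$. As $\Ext(X_s,\omega)=0$, we get $(m_t)_*\eta_s=0$. By symmetry $(m_s)_*\eta_t=0$. So both sequences in the pushout of $m_s$ and $m_t$ split, and
\[
Y_s\oplus X_t\cong Y_t\oplus X_s .
\]
Lemma~\ref{lemma-heart}(ii) for $(\cX_s,\cY_s)$ now makes $Y_s$ a retract of $Y_t\oplus I$ with $I\in\omega$. Hence $Y_s\in\cY_t$ for all $t$, that is, $Y_s\in\cY_\vee$.

Finally, choose $M\mono I'\epi X$ with $I'\in\omega$ and $X\in\cX_\vee$. Its pushout with $m_s$ gives $I'\mono N\epi X_s$ and $Y_s\mono N\epi X$. The first shows $N\in\cX_s$, and the second splits. So $Y_s\in\cX_s\cap\cY_s=\omega$. This means $M\in\cA_s^-$, and therefore $M\in\cH$.
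\end{proof}

A cotorsion pair is \emph{generated by a set} if its right class is $\cS^\perp$ for some set of objects $\cS$.

\begin{corollary}\label{cor-modules}
Consider two cotorsion pairs of modules over a ring, each generated by a set. The following are equivalent.
\begin{enumerate}
\item[(a)] They have the same core and the same heart.
\item[(b)] Their right classes are the fibrant objects of two abelian model structures with the same cofibrant objects.
\item[(c)] They are the ends of a finite chain of complete cotorsion pairs in which any two neighbors, in some order, form a Hovey triple.
\end{enumerate}
In that case all the Hovey triples of Theorem~\ref{them-join} exist.
\end{corollary}

\begin{proof}
A cotorsion pair of modules generated by a set is complete~\cite{ET}. The join is generated by the union of the two sets, so (a) implies (b) by Theorem~\ref{them-join}. Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{them-main}.

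It remains to see that the meet is complete. A class is \emph{deconstructible} if it consists of all transfinite extensions of the members of some set. The left class of a pair generated by a set is deconstructible, and so is the intersection of two deconstructible classes; see~\cite{ET} and~\cite[Proposition~2.9]{stovicek}. So $\cX_\wedge$ consists of the transfinite extensions of some set $\cS$. Eklof's lemma~\cite[Lemma~1]{ET} gives $\cY_\wedge=\cS^\perp$, so the meet is generated by a set.
\end{proof}

\section{Proof of the theorem on model structures}\label{sec-model}

Now let $\cA$ be an exact category. We recall the definition from~\cite[Section~2.1]{henry}. One starts with a class of cofibrations which contains the identity of the initial object and all isomorphisms with cofibrant domain, and which is closed under composition and under pushouts among cofibrant objects. One is also given a class of fibrations with the dual properties. A cofibration is \emph{acyclic} if it has the left lifting property against all fibrations between fibrant objects, and dually for fibrations. These data form a \emph{weak model category} if the following axioms and their duals hold.
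\begin{itemize}
\item Each map from a cofibrant object to a fibrant object is a cofibration followed by an acyclic fibration.
\item For each cofibration $A\to B$ with $A$ cofibrant and $B$ fibrant, the codiagonal factors as $B\sqcup_AB\to Z\to B$, where the first map is a cofibration whose restriction to the first copy of $B$ is an acyclic cofibration.
\end{itemize}

We also use two facts from~\cite{hovey}. We include the arguments, to make clear that they need no weak idempotent completeness.

\medskip
\noindent(Lifting.) Suppose $A\overset{i}{\mono}B\epi C$ and $K\overset{k}{\mono}X\overset{p}{\epi}Y$ are exact and $\Ext(C,K)=0$. Then $i$ has the left lifting property against $p$. Indeed, let $pu=vi$, and let $\delta$ be the class of the second sequence. Then $i^*v^*\delta=0$, so $v^*\delta=0$ by (E0), and $v=pl$ for some $l$. Now $u-li=kw$ for some $w\colon A\to K$, and $w$ extends to $w'\colon B\to K$. The lift is $l+kw'$.

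\medskip
\noindent(Factorization.) Let $(\cX,\cY)$ be a complete cotorsion pair. Then any $f\colon A\to B$ is an admissible monomorphism with cokernel in $\cX$ followed by an admissible epimorphism with kernel in $\cY$. To see this, choose $q\colon X\epi B$ with $X\in\cX$. By the dual of~\cite[Proposition~2.12]{buhler}, $(f\ q)$ fits into an exact sequence $K\mono A\oplus X\epi B$. Push it out along $K\mono Y\epi X'$, with $Y\in\cY$ and $X'\in\cX$. The resulting maps $A\mono A\oplus X\mono N\epi B$ give the factorization.

\begin{proof}[Proof of Theorem~\ref{them-model}]
We keep the notation for objects from the proof of Theorem~\ref{them-main}.

\medskip
\noindent(Weak model structures.) The closure properties are immediate, and the factorization axioms follow from the two facts above.

Suppose the cores agree, and let $A\mono B\overset{\pi}{\epi}Q$ be a cofibration. Then $B\sqcup_AB=B\oplus Q$, with coprojections $\binom{1}{0}$ and $\binom{1}{\pi}$, and the codiagonal is the projection to $B$. Choose $Q\mono I\epi Q'$ with $I\in\cQ\cap\tR\subseteq\tQ$. Then $B\oplus Q\mono B\oplus I\to B$ is the required factorization, since $B\mono B\oplus I$ has cokernel in $\tQ$. The dual axiom follows in the same way.

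Conversely, suppose we have a weak model category, and let $X\in\cQ\cap\tR$. The second axiom, applied to $0\to X$, gives a cofibration $X\oplus X\mono Z$ whose first leg is acyclic. Let $C$ be the cokernel of that leg. Then $0\to C$ is an acyclic cofibration, being a pushout of one. By (E1) there is a sequence $X\mono C\epi Q$, and it splits. So $0\to X$ is acyclic too. Choose $R\mono\tq\epi X$. As $R$ and $X$ lie in $\cR$, the map $\tq\epi X$ is a fibration between fibrant objects. It therefore splits, and $X\in\tQ$. Thus $\cQ\cap\tR\subseteq\tQ\cap\cR$, and the other inclusion is dual.

\medskip
\noindent(Quillen model structures: necessity.) Suppose the model structure exists. An admissible epimorphism with kernel in $\tR$ lifts against all cofibrations, so it is a trivial fibration. Conversely, if $K$ is the kernel of a trivial fibration, then $K\to0$ lifts against all cofibrations. So a sequence $K\mono\tr\epi Q$ splits, and $K\in\tR$. Dually, the trivial cofibrations are the admissible monomorphisms with cokernel in $\tQ$.

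A weak equivalence is the same thing as a trivial cofibration followed by a trivial fibration. So $0\to X$ is a weak equivalence exactly when $X\in\cW^+$, and $X\to0$ is one exactly when $X\in\cW^-$. The two out of three axiom gives $\cW^+=\cW^-$, and the hearts agree by Theorem~\ref{them-main}.

Next let $i\colon Q\to Q'$ and $p\colon Q'\to Q$ satisfy $pi=1$. The maps $\binom{p}{1-ip}\colon Q'\to Q\oplus Q'$ and $(i\ 1)\colon Q\oplus Q'\to Q'$ exhibit $i$ as a retract of the cofibration $\binom{1}{0}\colon Q\to Q\oplus Q'$. So $i$ is a cofibration and has a cokernel in $\cQ$. Hence $\cQ$ is weakly idempotent complete, and dually so is $\cR$.

\medskip
\noindent(Quillen model structures: sufficiency.) The idempotent completion of $\cA$ is an exact category. It contains $\cA$ as an extension closed full subcategory and induces the given exact structure on it~\cite[Theorem~A.9.1]{TT}. Let $\hA$ consist of those objects $C$ of the completion for which $C\oplus A\in\cA$ for some $A\in\cA$. Then $\hA$ is extension closed, hence exact, and it is weakly idempotent complete. All classes are understood to be closed under isomorphisms.

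Let $(\cX,\cY)$ be either of our two pairs. The categories $\tQ$ and $\tR$ are closed under retracts in $\cQ$ and $\cR$, so both $\cX$ and $\cY$ are weakly idempotent complete. We claim that $(\cX,\cY)$ is still a complete cotorsion pair in $\hA$.

Each $C\in\hA$ fits into a split sequence $A\mono B\epi C$ with $A,B\in\cA$. Push it out along $A\mono Y_1\epi X_1$, with $Y_1\in\cY$ and $X_1\in\cX$. We get $Y_1\mono N\epi C$ and $B\mono N\epi X_1$, so $N\in\cA$. Choose $Y_2\mono X\epi N$ with $Y_2\in\cY$ and $X\in\cX$. Then (E1) gives $Y\mono X\epi C$ with $Y\in\cY$. If $\Ext(C,\cY)=0$, this sequence splits. In that case $Y\to X$ is a split monomorphism between objects of $\cX$, and its cokernel $C$ lies in $\cX$. Together with the dual argument, this proves the claim.

Let $\hW^\pm$ be the classes of Theorem~\ref{them-main} formed in $\hA$, so that $\hW^\pm\cap\cA=\cW^\pm$. Take $C\in\hW^+$. Choose $A\in\cA$ with $C\oplus A\in\cA$, and choose $R\mono\tq\epi A$. The sequence $R\mono C\oplus\tq\epi C\oplus A$ shows that $C\oplus\tq\in\cA$. Hence $C\oplus\tq\in\cW^+=\cW^-$, the equality coming from Theorem~\ref{them-main} in $\cA$. Claim~1, which needs only nestedness, now gives $C\in\hW^-$. With the dual argument, we have $\hW^+=\hW^-$.

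So the two pairs form a Hovey triple in $\hA$. By~\cite{gillespie-exact} there is a Quillen model structure on $\hA$ whose cofibrations are the admissible monomorphisms with cokernel in $\cQ$, and whose fibrations are the admissible epimorphisms with kernel in $\cR$. Restrict it to $\cA$. The lifting, retract and two out of three axioms pass to any full subcategory. In either factorization of a map of $\cA$, the middle object is an extension of an object of $\cQ$ by an object of $\cA$, so it lies in $\cA$. We therefore have the required model structure on $\cA$.
\end{proof}

\section{Examples}\label{sec-examples}

We close by showing that the conditions in the theorems cannot be relaxed in the obvious ways.

\begin{example}\label{ex-complexes}
Let $\cA$ be the category of cochain complexes of vector spaces over a field $k$. Every complex is the direct sum of its cohomology and a contractible complex, and
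\[
\Ext(X,Y)\cong\prod_{n}\Hom_k(H^nX,H^{n+1}Y).
\]
For $S\subseteq\mathbb{Z}$, let $\cC(S)$ be the class of complexes whose cohomology is concentrated in degrees from $S$. Then
\[
\mathfrak{P}_S=\bigl(\cC(S),\ \cC(\mathbb{Z}\setminus(S+1))\bigr)
\]
is a cotorsion pair. It is complete: split a complex according to its cohomology, and use the sequences $M[-1]\mono P\epi M$ and $M\mono P[1]\epi M[1]$ with $P$ contractible. Its core is $\cC(S_0)$, where $S_0=S\setminus(S+1)$. The same sequences and the long exact cohomology sequence give $\cA^+=\cC(S_0\cup(\mathbb{Z}\setminus S))$ and $\cA^-=\cC(S_0\cup(S+1))$. So the heart is $\cC(S\mathbin{\triangle}(S+1))$, where $\triangle$ is the symmetric difference.

The pairs $\mathfrak{P}_\emptyset$ and $\mathfrak{P}_{(-\infty,0]}$ satisfy (1) and (2), and the first is hereditary. Their hearts are $\cC(\emptyset)\subsetneq\cC(\{1\})$, so they do not form a Hovey triple. Thus one hereditary hypothesis is not enough, and neither is an inclusion of hearts.

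The pairs $\mathfrak{P}_{(-\infty,0]}$ and $\mathfrak{P}_{(-\infty,1]}$ also satisfy (1) and (2). Their hearts $\cC(\{1\})$ and $\cC(\{2\})$ are equivalent categories, but again there is no Hovey triple. In both of these cases we do get a weak model category.

The pairs $\mathfrak{P}_{(-\infty,0]}$ and $\mathfrak{P}_{[1,\infty)}$ have the same heart $\cC(\{1\})$ but different cores. So the condition on cores, which is automatic in Theorem~\ref{them-main}, is needed once the pairs are not nested.
\end{example}

\begin{example}\label{ex-wic}
Remove from the category above all complexes isomorphic to $k[-1]$. Since $k[-1]$ is a simple object, what is left is closed under extensions and so is an exact category. It is not weakly idempotent complete, because $k\to k\oplus k[-1]$ has no cokernel in it. Both classes of $\mathfrak{P}_{(-\infty,0]}$ survive intact and still form a complete cotorsion pair. Taking this pair twice, we get a Quillen model structure from Theorem~\ref{them-model}(b). So the condition on $\cQ$ and $\cR$ there is strictly weaker than weak idempotent completeness of $\cA$.
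\end{example}

\begin{thebibliography}{99}

\bibitem{becker} H.~Becker, \emph{Models for singularity categories}, Adv. Math. 254 (2014), 187--232.

\bibitem{buhler} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem{DLL} Z.~Di, L.~Li and L.~Liang, \emph{Compatible weak factorization systems and model structures}, arXiv:2405.00312.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001), 41--51.

\bibitem{gillespie-exact} J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra 215 (2011), 2892--2902.

\bibitem{gillespie-triple} J.~Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, Fund. Math. 230 (2015), 281--289; arXiv:1406.2619.

\bibitem{gillespie-recollements} J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. 291 (2016), 859--911.

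\bibitem{gillespie-fp} J.~Gillespie, \emph{Acyclic complexes of FP-injective modules over Ding-Chen rings}, arXiv:2602.09371.

\bibitem{henry} S.~Henry, \emph{Weak model categories in classical and constructive mathematics}, Theory Appl. Categ. 35 (2020), 875--958; arXiv:1807.02650.

\bibitem{hovey} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002), 553--592.

\bibitem{liu} Y.~Liu, \emph{Hearts of twin cotorsion pairs on exact categories}, J. Algebra 394 (2013), 245--284.

\bibitem{LN} Y.~Liu and H.~Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra 528 (2019), 96--149.

\bibitem{nakaoka-heart} H.~Nakaoka, \emph{General heart construction on a triangulated category (I): unifying $t$-structures and cluster tilting subcategories}, Appl. Categ. Structures 19 (2011), 879--899.

\bibitem{nakaoka-mutation} H.~Nakaoka, \emph{A simultaneous generalization of mutation and recollement of cotorsion pairs on a triangulated category}, Appl. Categ. Structures 26 (2018), 491--544.

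\bibitem{NP} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem{stovicek} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013), 193--219.

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 247--435.

\bibitem{ZZ} C.~Zhang and P.~Zhang, \emph{Exceptional model structures and the induced extriangulated categories}, arXiv:2609.03524.

\bibitem{zhou} P.~Zhou, \emph{A Hovey triple arising from two cotorsion pairs}, arXiv:1912.00927.

\end{thebibliography}

\end{document}
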